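\documentclass{lmcs}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\ga}{\iota}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\ml}{\mathsf{l}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\mk}{\operatorname{marks}}
\newcommand{\fstep}{\mathsf{step}}
\newcommand{\fsplit}{\mathsf{split}}
\newcommand{\fboth}{\mathsf{both}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\qa}{q_{\mathrm{acc}}}
\newcommand{\qr}{q_{\mathrm{rej}}}

\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[Undecidability of Invariance under Logical Relations]{Undecidability of Invariance under Logical Relations over Finite Sets}
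\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invariance is the following property of an element of the full type hierarchy over a finite set: the element preserves all logical relations of finite arity.
Plotkin introduced logical relations in 1973 as a semantic test for $\lambda$-definability.
Loader's theorem implies that the test is incomplete over finite sets, but does not tell whether the test itself is decidable.

We show that invariance is undecidable.
Moreover, no decidable set lies between the $\lambda$-definable and the invariant elements.
This holds over one fixed ground set, and it holds at one fixed type.
The proof builds on Dudenhefner's encoding of string rewriting, in which a single term is evaluated once for each position of a word.
We make the positions into the coordinates of a logical relation, so that a rejecting computation yields a refutation of finite arity.

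We also determine exactly at which simple types invariance is decidable.
These are the types at which invariance coincides with $\lambda$-definability, and also the types at which every parametric family over finite sets is a profinite $\lambda$-term in the sense of van Gool, Melli\`es, and Moreau.
\end{abstract}

\maketitle

\section{Introduction}

Invariance in finite models of the simply typed $\lambda$-calculus is the following decision problem: given a finite set $Q$ and an element $e$ of the full type hierarchy over $Q$, does $e$ preserve every logical relation of finite arity on $Q$?
The value of a closed term always does, and Plotkin~\cite{Plotkin73,Plotkin80} introduced logical relations in search of a converse.
Converses are known up to order $3$~\cite{Plotkin80,Sieber92}, where the ground type has order $1$.
At all orders there are characterizations by Kripke logical relations~\cite{Plotkin80,JungTiuryn93}.
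The conjecture that $\lambda$-definability over finite sets is decidable~\cite{Statman82} was refuted by Loader~\cite{Loader01}.

It follows from Loader's theorem that some invariant element is not $\lambda$-definable, since otherwise definability would be both enumerable and co-enumerable.
This argument leaves open whether invariance is a \emph{decidable} approximation of definability.
A computable bound on the arities that need to be inspected would suffice, and up to order $3$ such a bound exists.

A related question comes from the profinite $\lambda$-calculus of van Gool, Melli\`es, and Moreau~\cite{GoolMM23}.
A profinite $\lambda$-term is a family of $\lambda$-definable elements, one for each finite set, which is parametric in the sense of Reynolds~\cite{Reynolds83}.
At the types of words and trees, parametricity alone already forces the members to be definable (cf.~\cite{GoolMM23,Moreau24}).
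At which types is this so?

We answer both questions for every simple type over one ground atom.
Call a type \emph{poor} if it is uninhabited, or has order at most $3$, or has order $4$ and each of its arguments takes at most one argument.
Call all other types \emph{rich}.
Our results are as follows.
\begin{itemize}
\item There is a finite ground set over which invariance is undecidable at order $4$ (Theorem~\ref{thm:fixed-set}).
\item At each rich type, no decidable set contains all definable elements and only invariant elements (Theorem~\ref{thm:fixed-type}).
\item At each poor type, invariance coincides with definability and is decidable (Theorem~\ref{thm:poor}).
\item Every parametric family of type $\tau$ is a profinite $\lambda$-term iff $\tau$ is poor (Theorem~\ref{thm:main}). At each rich type it is $\Pi^0_1$-complete whether some parametric family has a value in a given set at given arguments (Theorem~\ref{thm:complete}).
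\end{itemize}

The proof starts from Dudenhefner's reduction of string rewriting to higher-order $\beta$-matching~\cite{Dudenhefner26}, which goes back to Urzyczyn's work on intersection type inhabitation~\cite{Urzyczyn09}.
From this reduction we take the central mechanism.
A single term is evaluated in one environment for each position of a word, bound variables address pairs of adjacent positions, and a spare environment produces new positions below a binder.
Interpreting ground terms by sets of symbols follows the correspondence between intersection types and finite models~\cite{SalvatiMGB12}.
We add two things.
First, the word grows only on request, which allows us to turn the environments of a rejecting computation into the coordinates of one logical relation of finite arity.
Second, rules are selected by a counter, so that two operations suffice and the construction fits into every rich type.

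The closest earlier results are due to Loader and Joly.
The line between poor and rich types is Joly's, who found it in his study of finitely generated types and of $\lambda$-definability at a fixed type~\cite{Joly01,Joly05,BDS13}.
The mere existence of a parametric family which is not a profinite $\lambda$-term follows from their undecidability results by compactness (Lemma~\ref{lem:coenum}).
The undecidability of invariance does not, because a superset of an undecidable set may be decidable.
To our knowledge, the inseparability results, the $\Pi^0_1$-completeness, and the completeness of logical relations at poor types of order $4$ are new.
Our proofs do not use the theorems of Loader and Joly.

\paragraph*{Paper organization}
\begin{description}
\item[Section~\ref{sec:prelim}] Finite models, logical relations, and simple semi-Thue systems for Turing machines.
\item[Section~\ref{sec:undec}] Inseparability of definable from non-invariant elements.
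\item[Section~\ref{sec:poor}] Completeness of logical relations at poor types.
\item[Section~\ref{sec:param}] Parametric families, profinite $\lambda$-terms, and the classification of types.
\item[Section~\ref{sec:concl}] Summary and remaining questions.
\end{description}

\section{Preliminaries}\label{sec:prelim}

This section collects the notions we need. For the simply typed $\lambda$-calculus we refer to~\cite{BDS13}.

\paragraph*{Simple Types and Finite Models}

\begin{defi}[Simple Types]
Types are given by $\sigma, \tau ::= \ga \mid \sigma \to \tau$.
Each type has the form $\sigma_1 \to \cdots \to \sigma_n \to \ga$ with $n \geq 0$.
The $\sigma_i$ are its \emph{arguments} and $n$ is its \emph{arity}.
The \emph{order} of $\ga$ is $1$, and for $n > 0$ the order is one more than the largest order of an argument.
\end{defi}

All terms are simply typed and contain no constants.
A type is \emph{inhabited} if it is the type of a closed term.
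We write $\ga^k \to \tau$ for $\ga \to \cdots \to \ga \to \tau$ with $k$ leading atoms.

\begin{defi}[Rich and Poor Types]
A type is \emph{rich} if it is inhabited and either has order at least $5$, or has order $4$ and an argument of arity at least $2$.
Otherwise it is \emph{poor}.
\end{defi}

\begin{exa}
The type $((\ga \to \ga) \to \ga) \to \ga$ is poor and has order $4$.
The type $(\ga \to \ga \to \ga) \to ((\ga \to \ga) \to \ga) \to \ga$ is rich and has order $4$.
The type $(((\ga \to \ga) \to \ga) \to \ga) \to \ga \to \ga$ is rich and has order $5$.
\end{exa}

Throughout, a \emph{ground set} is a non-empty finite set.

\begin{defi}[Full Type Hierarchy]
For a ground set $Q$ let $\sem{\ga}_Q := Q$, and let $\sem{\sigma \to \tau}_Q$ be the set of all functions from $\sem{\sigma}_Q$ to $\sem{\tau}_Q$.
The value of a term $M$ in an environment $\eta$ is written $\sem{M}\eta$.
An element is \emph{definable} if it is the value of a closed term.
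\end{defi}

In decision problems, ground sets have the form $\{1, \ldots, n\}$ and elements are given by their tables.

\paragraph*{Logical Relations}

\begin{defi}[Logical Relations, Invariance]
Let $K$ be a non-empty set, let $Q_k$ be a ground set for $k \in K$, and let $R \subseteq \prod_{k \in K} Q_k$.
Define $R^\ga := R$ and
\[
(f_k)_{k} \in R^{\sigma \to \tau} \quad\text{iff}\quad (f_k\,a_k)_{k} \in R^\tau \text{ for all } (a_k)_{k} \in R^\sigma .
\]
An element $e \in \sem{\tau}_Q$ \emph{preserves} $R \subseteq Q^K$ if the constant tuple $(e)_{k \in K}$ is in $R^\tau$.
It is \emph{invariant} if it preserves every $R \subseteq Q^K$ for every finite non-empty $K$.
\end{defi}

The following standard Lemma~\ref{lem:fundamental} is proved by induction on terms, and holds for infinite $K$ as well.

\begin{lem}[Fundamental Lemma~\cite{Plotkin80}]\label{lem:fundamental}
Let $M$ be a term of type $\tau$.
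If $(\eta_k(x))_k \in R^\sigma$ for each free variable $x : \sigma$ of $M$, then $(\sem{M}\eta_k)_k \in R^\tau$.
\end{lem}

In particular, definable elements are invariant.

\begin{exa}
Conjunction on $Q = \{0,1\}$ preserves all unary relations.
It does not preserve $\{(0,1), (1,0)\}$, because it maps these two pairs to $(0,0)$.
Hence it is not invariant, and not definable.
\end{exa}

\begin{problem}[Invariance]\label{prb:inv}
Given a ground set $Q$, a type $\tau$, and $e \in \sem{\tau}_Q$, is $e$ invariant?
\end{problem}

We write $\Def_\tau$ and $\Inv_\tau$ for the sets of pairs $(Q, e)$ such that $e \in \sem{\tau}_Q$ is definable, respectively invariant.
The set $\Def_\tau$ is recursively enumerable.
The set $\Inv_\tau$ is co-enumerable, since preservation of a given finite relation is decidable.

\paragraph*{Simple Semi-Thue Systems}

A \emph{machine} is a deterministic Turing machine with a tape infinite to the right, tape alphabet $\Gamma$, blank $\Box \in \Gamma$, and set of states $S$.
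It starts in the state $q_0$.
It accepts by entering $\qa$ and rejects by entering $\qr$, and these two states have no transitions.
We use the recursion theorem and the following classical fact, both found in~\cite{Rogers67}.

\begin{thm}[Recursive Inseparability]\label{thm:insep}
~
\begin{enumerate}
\item No decidable set of machines contains all machines which accept the blank tape and none which rejects it.
\item There is a machine $U$ such that no decidable set of non-empty words contains all inputs accepted by $U$ and none rejected by $U$.
\end{enumerate}
\end{thm}

A semi-Thue system is \emph{simple}~\cite{Urzyczyn09} if all rules have the form $ab \Rightarrow cd$ for symbols $a, b, c, d$.
The following Definition~\ref{def:system} presents a machine as such a system.
The symbol $\triangleleft$ ends the visited part of the tape, and $\$$ is padding.
A \emph{request} $\hat q$ says that the head has reached a new cell in the state $q$.

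\begin{defi}[System $\frakR_T$]\label{def:system}
For a machine $T$ let $\calA := \Gamma \cup (S \times \Gamma) \cup \{\hat q \mid q \in S\} \cup \{\triangleleft, \$\}$.
The system $\frakR_T$ has the following rules, where $b$ ranges over $\Gamma$:
\begin{itemize}
\item $\hat q\,\$ \Rightarrow (q, \Box)\,\triangleleft$ for each $q \in S$;
\item $(q,a)\,b \Rightarrow a'\,(q',b)$ and $(q,a)\,\triangleleft \Rightarrow a'\,\hat q'$, if $T$ in state $q$ reading $a$ writes $a'$, enters $q'$, and moves right;
\item $b\,(q,a) \Rightarrow (q',b)\,a'$, if $T$ in state $q$ reading $a$ writes $a'$, enters $q'$, and moves left.
\end{itemize}
The set of \emph{final symbols} is $\calF := \Gamma \cup (\{\qa\} \times \Gamma) \cup \{\triangleleft, \$\}$.
\end{defi}

\begin{defi}[Configurations, Runs]
A \emph{configuration} is a word $u\,(q,a)\,v\,\triangleleft$ or $u\,\hat q$, where $u, v \in \Gamma^*$.
It is \emph{final} if all its symbols are final.
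For configurations we write $w \leadsto w'$ if $w \Rightarrow w'$ by one rule of $\frakR_T$, or if $w = u\,\hat q$ and $w' = u\,(q,\Box)\,\triangleleft$.
The \emph{run} of $w$ is the maximal $\leadsto$-sequence starting with $w$.
\end{defi}

A configuration contains exactly one symbol which is a pair or a request, and every left-hand side of a rule contains such a symbol.
Inspection of the rules therefore gives the following Lemma~\ref{lem:run}.

\begin{lem}\label{lem:run}
Let $w$ be a configuration.
\begin{enumerate}
\item There is at most one $w'$ with $w \leadsto w'$. If $w$ is padded on the right with symbols $\$$ and a rule is applied, then the result is this $w'$, padded to the same length.
\item The run of $w$ contains a final configuration iff $T$ accepts from $w$.
\item If $T$ rejects from $w$, then the run of $w$ is finite.
\end{enumerate}
\end{lem}

The computation on the blank tape corresponds to the run of the one-symbol word $\hat q_0$.

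\begin{exa}\label{xmp:pos}
Suppose that $T$ in state $q_0$ reading $\Box$ writes $\Box$, enters $\qa$, and moves right.
Its run is $\hat q_0 \leadsto (q_0,\Box)\,\triangleleft \leadsto \Box\,\hat q_{\mathrm{acc}} \leadsto \Box\,(\qa,\Box)\,\triangleleft$, and the last word is final.
\end{exa}

\begin{exa}\label{xmp:neg}
If $T$ enters $\qr$ instead, the run is $\hat q_0 \leadsto (q_0,\Box)\,\triangleleft \leadsto \Box\,\hat q_{\mathrm{rej}} \leadsto \Box\,(\qr,\Box)\,\triangleleft$.
It contains no final word.
\end{exa}

\section{Undecidability of Invariance}\label{sec:undec}

In this section we prove the two inseparability results (Theorem~\ref{thm:fixed-set} and Theorem~\ref{thm:fixed-type}).
We fix a machine $T$ and number the rules of $\frakR_T$ from $1$ to $L$.

We first define a ground set and operations on it.
Then we show that an accepting computation gives a term, and that a rejecting computation gives a logical relation of finite arity.
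Finally, we fit the operations into an arbitrary rich type.

\subsection*{Notation}

The three \emph{marks} $\ml$, $\mr$, $\bullet$ tell a position that it is the left or the right position of a rule application, or that it is not involved.
Every other ground element consists of a set of symbols and a counter.

\begin{defi}[Ground Set $Q$]
Let $Q := (\mathcal{P}(\calA) \times \mathbb{Z}_{L+1}) \uplus \{\ml, \mr, \bullet\}$ and $\bot := (\emptyset, 0)$.
For $x = (X, s)$ let $\sym(x) := X$ and $\ctr(x) := s$.
For a mark $x$ let $\sym(x) := \emptyset$ and $\ctr(x) := 0$.
\end{defi}

The operation $\fstep$ below undoes the rule named by the counter, and the counter value $0$ stands for the end of the computation.
The operation $\fsplit$ supplies a new variable with marks, and advances the counter.
The operation $\fboth$ is needed for types with a single useful argument.

\begin{defi}[Operations $\fstep$, $\fsplit$, $\fboth$]\label{def:ops}
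Let $x, y \in Q$ and $h : Q \to Q$.
\begin{itemize}
\item If $y$ is not a mark, then $\fstep\,y\,x := \bot$.
If $y$ is a mark and $\ctr(x) = 0$, then $\fstep\,y\,x := (\calF, 0)$.
If $y$ is a mark and $\ctr(x)$ is the number of the rule $ab \Rightarrow cd$, then $\fstep\,y\,x := (Y, 0)$, where
\[
Y := \begin{cases}
\sym(x) & \text{if } y = \bullet\\
\{a\} & \text{if } y = \ml \text{ and } c \in \sym(x)\\
\{b\} & \text{if } y = \mr \text{ and } d \in \sym(x)\\
\emptyset & \text{otherwise.}
\end{cases}
\]
\item Let $\mk(\hat q) := \{\ml\}$ for requests, $\mk(\$) := \{\bullet, \mr\}$, and $\mk(a) := \{\bullet\}$ for all other $a \in \calA$. Then
\[
\fsplit\,h := \big(\{a \in \calA \mid a \in \sym(h\,y) \text{ for all } y \in \mk(a)\},\ \ctr(h\,\bullet) + 1\big).
\]
\item If $y$ is a mark, then $\fboth\,h\,y := \fstep\,y\,(h\,\bot)$. Otherwise $\fboth\,h\,y := \fsplit\,h$.
\end{itemize}
\end{defi}

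None of these operations returns a mark, and $\fsplit\,h$ depends only on the values of $h$ at marks.
As in~\cite{Dudenhefner26}, a variable $p_j$ addresses the positions $j$ and $j+1$.

\begin{defi}[Environments $\eta_i$]
For $i \geq 0$ and $j \geq 1$ let
\[
\ell_j(i) := \begin{cases} \ml & \text{if } i = j\\ \mr & \text{if } i = j+1\\ \bullet & \text{otherwise.} \end{cases}
\]
The environment $\eta_i$ assigns $\ell_j(i)$ to the \emph{link variable} $p_j : \ga$, for each $j \geq 1$.
\end{defi}

The spare environment $\eta_0$ assigns $\bullet$ to all link variables.

\subsection*{Accepting Computations}

We use terms of the following restricted shape.

\begin{defi}[Scripts]
\emph{Scripts} are the terms of type $\ga$ given by
\[
t ::= z \mid f\,p\,t \mid g\,(\lambda p.t),
\]
where $p$ ranges over link variables.
The variables $f$ and $g$ are always interpreted as $\fstep$ and $\fsplit$.
The variable $z$ is interpreted as an arbitrary but fixed \emph{base value} $z_0 \in Q$.
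\end{defi}

\begin{defi}[Representation]
Let $m \geq 0$ and $w = w_1 \ldots w_{m+1} \in \calA^{m+1}$, and put $w_0 := \$$.
A script $t$ \emph{represents} $w$ if its free link variables are among $p_1, \ldots, p_m$, and $w_i \in \sym(\sem{t}\eta_i)$ for all $i \in \{0, \ldots, m+1\}$.
\end{defi}

The following Lemma~\ref{lem:pad} shows that the counter can be set at will.

\begin{lem}\label{lem:pad}
For each script $t$ and $s \in \mathbb{Z}_{L+1}$ there is a script $t^{[s]}$ with the same free link variables such that $\sym(\sem{t^{[s]}}\eta) = \sym(\sem{t}\eta)$ and $\ctr(\sem{t^{[s]}}\eta) = s$ for all $\eta$ assigning marks to link variables.
\end{lem}

\begin{proof}
The counter of $\sem{t}\eta$ does not depend on $\eta$.
Indeed, it is $\ctr(z_0)$ for $z$, it is $0$ for $f\,p\,t'$, and for $g\,(\lambda p.t')$ it is one more than the counter of $t'$.
If $p$ is not free in $t$, then $g\,(\lambda p.t)$ has the same set of symbols as $t$, because each set $\mk(a)$ is non-empty.
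We obtain $t^{[s]}$ by adding at most $L$ such vacuous abstractions.
\end{proof}

\begin{lem}\label{lem:rule}
Suppose that $v \Rightarrow v'$ by rule number $s$ at the positions $j$ and $j+1$.
If $t$ represents $v'$, then $f\,p_j\,t^{[s]}$ represents $v$.
\end{lem}

\begin{proof}
Let the rule be $ab \Rightarrow cd$.
In $\eta_j$ the variable $p_j$ has the value $\ml$ and $c \in \sym(\sem{t}\eta_j)$, so the resulting set is $\{a\}$.
Likewise, in $\eta_{j+1}$ the resulting set is $\{b\}$.
For every other $i$, including $i = 0$, the variable $p_j$ has the value $\bullet$, the set is unchanged, and $v_i = v'_i$.
\end{proof}

\begin{lem}\label{lem:accept}
If $T$ accepts from the configuration $w$, then for every base value there is a script representing $w$.
\end{lem}

\begin{proof}
Induction on the number of steps from $w$ to a final configuration.
A final configuration has length at least $2$ and is represented by $f\,p_1\,z^{[0]}$, whose set of symbols is $\calF$ in every $\eta_i$.
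If $w \Rightarrow w'$ by a rule, we apply Lemma~\ref{lem:rule}.

It remains to consider $w = u\,\hat q$ of length $m+1$ and $w' = u\,(q,\Box)\,\triangleleft$.
Since $w\,\$ \Rightarrow w'$, the induction hypothesis and Lemma~\ref{lem:rule} give a script $t$ representing $w\,\$$.
We show that $g\,(\lambda p_{m+1}.t)$ represents $w$.
\begin{itemize}
\item For $1 \leq i \leq m$ we have $\mk(w_i) = \{\bullet\}$ and $\eta_i(p_{m+1}) = \bullet$. So the required condition is $w_i \in \sym(\sem{t}\eta_i)$, which holds.
\item For $i = m+1$ we have $\mk(w_i) = \{\ml\}$ and $\eta_i(p_{m+1}) = \ml$, and we conclude in the same way.
\item For $i = 0$ we have $\mk(\$) = \{\bullet, \mr\}$. Setting $p_{m+1}$ to $\bullet$ in $\eta_0$ gives $\eta_0$. Setting it to $\mr$ gives an environment which agrees with $\eta_{m+2}$ on $p_1, \ldots, p_{m+1}$. In both cases the value of $t$ contains $\$$, because $t$ represents $w\,\$$. \qedhere
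\end{itemize}
\end{proof}

\begin{exa}
Consider the run from Example~\ref{xmp:pos}, and let the three rules used in it have the numbers $1$, $2$, $3$.
Write $f_s\,p\,t$ for $f\,p\,t^{[s]}$.
Then $\hat q_0$ is represented by
\[
g\,\big(\lambda p_1.\,f_1\,p_1\,(f_2\,p_1\,(g\,(\lambda p_2.\,f_3\,p_2\,(f_0\,p_1\,z))))\big).
\]
Each of the two displayed abstractions answers one request.
\end{exa}

\subsection*{Rejecting Computations}

Next we construct a logical relation with one coordinate for each position.
It consists of the values of link variables, together with tuples which spell no word of the run.

\begin{defi}[Relation $R_w$]\label{def:relation}
Let $w$ be a configuration from which $T$ does not accept.
If the run of $w$ is finite, let $K := \{1, \ldots, n\}$, where $n$ is one more than the largest length of a word in the run.
Otherwise let $K := \{1, 2, \ldots\}$.
Let $B \subseteq \calA^K$ consist of the words of the run, padded on the right with $\$$.
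\begin{itemize}
\item A tuple $\vec x \in Q^K$ \emph{covers} $v \in \calA^K$ if $v_i \in \sym(x_i)$ for all $i \in K$.
\item It is \emph{safe} if all its entries have the same counter and it covers no word in $B$.
\item The \emph{link tuples} are the constant tuple $\vec\bullet$ and the tuples $\ell_j := (\ell_j(i))_{i \in K}$ for $j \geq 1$ with $j+1 \in K$.
\end{itemize}
The relation $R_w \subseteq Q^K$ consists of the link tuples and of the safe tuples which contain no mark.
\end{defi}

Link tuples are safe, so all members of $R_w$ are safe.
By Lemma~\ref{lem:run} the set $B$ has the following properties.
\begin{description}
\item[(B1)] $B$ is closed under application of rules.
\item[(B2)] Each word in $B$ contains a symbol which is not final.
\item[(B3)] Each $v \in B$ contains at most one request. If $v_j$ is a request, then $j+1 \in K$ and $v_{j+1} = \$$.
\end{description}

The following Lemma~\ref{lem:preserve} is the key step.
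It has to deal with all tuples of functions which respect $R_w$, whether or not they come from a term.

\begin{lem}\label{lem:preserve}
The elements $\bot$, $\fstep$, $\fsplit$, and $\fboth$ preserve $R_w$.
\end{lem}

\begin{proof}
The constant tuple $\bot$ is safe and contains no mark.
The three operations return no marks, so it suffices to show that their results are safe.

For $\fstep$, let $\vec y, \vec x \in R_w$.
All entries of $(\fstep\,y_i\,x_i)_i$ have the counter $0$.
Suppose that this tuple covers $v \in B$.
Then $\vec y$ is a link tuple, since otherwise all entries would be $\bot$.
Let $s$ be the common counter of $\vec x$.
If $s = 0$, then all symbols of $v$ are final, contrary to (B2).
So $s$ is the number of a rule $ab \Rightarrow cd$.
If $\vec y = \vec\bullet$, then $\vec x$ covers $v$.
If $\vec y = \ell_j$, then $v_j = a$, $v_{j+1} = b$, $c \in \sym(x_j)$, $d \in \sym(x_{j+1})$, and $v_i \in \sym(x_i)$ for all other $i$.
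Hence $\vec x$ covers the result of applying the rule to $v$, which is in $B$ by (B1).
Both cases contradict the safety of $\vec x$.

For $\fsplit$, let $\vec h \in R_w^{\ga \to \ga}$.
Since $(h_i\,\bullet)_i \in R_w$, all entries of $(\fsplit\,h_i)_i$ have the same counter.
Suppose that this tuple covers $v \in B$.
Let $\vec y := \ell_j$ if $v_j$ is a request, and $\vec y := \vec\bullet$ if $v$ contains no request.
By (B3), $\vec y$ is a link tuple and $y_i \in \mk(v_i)$ for all $i \in K$.
By the definition of $\fsplit$, the tuple $(h_i\,y_i)_i$ covers $v$.
This tuple is in $R_w$, which is a contradiction.

For $\fboth$, let $\vec h \in R_w^{\ga \to \ga}$ and $\vec y \in R_w$.
Either all entries of $\vec y$ are marks, or none is.
So the result is $(\fstep\,y_i\,(h_i\,\bot))_i$ or $(\fsplit\,h_i)_i$, and both are in $R_w$ by the above.
\end{proof}

\begin{exa}
For the run from Example~\ref{xmp:neg} the relation $R_{\hat q_0}$ has arity $4$, and $B$ consists of
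\[
\hat q_0\,\$\,\$\,\$, \qquad (q_0,\Box)\,\triangleleft\,\$\,\$, \qquad \Box\,\hat q_{\mathrm{rej}}\,\$\,\$, \qquad \Box\,(\qr,\Box)\,\triangleleft\,\$ .
\]
The tuple $\ell_3$ is in the relation although the third and fourth positions are never linked in the run.
This does no harm, since no rule applies there.
For the run from Example~\ref{xmp:pos} the same construction fails, because $\fstep$ returns the set $\calF$ in all coordinates and thereby covers the last word.
\end{exa}

\begin{rem}
In~\cite{Dudenhefner26} the word is expanded to an arbitrary length before rewriting starts.
Excluding all of these words in the above manner takes infinitely many coordinates, even if the underlying machine stops at once.
This is the reason for requests.
\end{rem}

\subsection*{A Fixed Ground Set}

We combine Lemma~\ref{lem:accept} and Lemma~\ref{lem:preserve}, placing the input of the machine into the type.

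\begin{thm}\label{thm:fixed-set}
There is a ground set $Q$ with the following property.
Among the elements over $Q$ whose types have order $4$, no decidable set contains all definable elements and only invariant elements.
In particular, Problem~\ref{prb:inv} is undecidable.
\end{thm}

\begin{proof}
Let $Q$ be the ground set for the machine $U$ from Theorem~\ref{thm:insep}.
For an input $a_1 \ldots a_m$ with $m \geq 1$ let $w := (q_0,a_1)\,a_2 \ldots a_m\,\triangleleft$ and $w_0 := \$$.
Call an element $e$ of type
\[
(\ga \to \ga \to \ga) \to ((\ga \to \ga) \to \ga) \to \ga \to \ga^m \to \ga
\]
a \emph{candidate} if $w_i \in \sym(x_i)$ for all $i \in \{0, \ldots, m+1\}$, where
\[
x_i := e\;\fstep\;\fsplit\;\bot\;\ell_1(i) \ldots \ell_m(i).
\]
The finite list of candidates is computable from the input.

If $U$ accepts, then by Lemma~\ref{lem:accept} some script $t$ represents $w$ for the base value $\bot$.
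The value of $\lambda f g z p_1 \ldots p_m.t$ is a definable candidate.

If $U$ rejects, then $R_w$ has finite arity.
Suppose that $e$ is an invariant candidate.
By Lemma~\ref{lem:preserve}, and since $\ell_1, \ldots, \ell_m \in R_w$, we have $(x_i)_{i \in K} \in R_w$.
For $i > m+1$ we have $x_i = x_0$, and hence $\$ \in \sym(x_i)$.
So this tuple covers the padded word $w$, which is a contradiction.

Given a decidable set as in the statement, we could decide whether it contains a candidate.
This would separate the accepted from the rejected inputs of $U$.
\end{proof}

\subsection*{A Fixed Type}

In order to work at a given rich type, we disregard superfluous arguments by means of the following relation.

\begin{defi}[Containment]
The type $\sigma_1 \to \cdots \to \sigma_k \to \ga$ is \emph{contained} in the type $\sigma'_1 \to \cdots \to \sigma'_m \to \ga$ if there are distinct indices $i_1, \ldots, i_k$ such that each $\sigma_j$ is contained in $\sigma'_{i_j}$.
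\end{defi}

Thus every type contains $\ga$, and every type of arity at least $2$ contains $\ga \to \ga \to \ga$.
A type of order at least $3$ contains $(\ga \to \ga) \to \ga$, and a type of order at least $4$ contains $((\ga \to \ga) \to \ga) \to \ga$.
For $z : \ga$ we write $C_\sigma\,z$ for the constant term $\lambda \vec y.z$ of type $\sigma$.

\begin{lem}\label{lem:retract}
If $\sigma$ is contained in $\sigma'$, then there are closed terms $\In : \ga \to \sigma \to \sigma'$ and $\Out : \ga \to \sigma' \to \sigma$ such that $\Out\,z\,(\In\,z'\,x) =_{\beta\eta} x$ for variables $z, z', x$.
Moreover, $\In\,z'\,x$ reduces to a term of the form $\lambda \vec y.x\,M_1 \ldots M_k$.
\end{lem}

\begin{proof}
By induction we have such terms $\In_j$, $\Out_j$ for $\sigma_j$ and $\sigma'_{i_j}$. Let
\begin{align*}
\In &:= \lambda z'\,x\,y_1 \ldots y_m.\,x\,(\Out_1\,z'\,y_{i_1}) \ldots (\Out_k\,z'\,y_{i_k}),\\
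\Out &:= \lambda z\,x'\,u_1 \ldots u_k.\,x'\,P_1 \ldots P_m,
\end{align*}
where $P_{i_j} := \In_j\,z\,u_j$, and $P_i := C_{\sigma'_i}\,z$ for the remaining $i$.
Then $\Out\,z\,(\In\,z'\,x)\,\vec u$ reduces to $x$ applied to the terms $\Out_j\,z'\,(\In_j\,z\,u_j) =_{\beta\eta} u_j$.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $\tau = \sigma_1 \to \cdots \to \sigma_n \to \ga$ be rich.
From $T$ one can compute elements $a_i \in \sem{\sigma_i}_Q$ and a base value $z_0$ such that the following holds.
\begin{enumerate}
\item Each $a_i$ preserves every relation which $\bot$, $\fstep$, $\fsplit$, and $\fboth$ preserve.
\item For each script $t$ without free link variables there is a closed term $M : \tau$ with $\sem{M}\,\vec a = \sem{t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\tau$ is inhabited, there is a normal term $N : \ga$ with free variables among $x_1 : \sigma_1, \ldots, x_n : \sigma_n$.
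We interpret $x_i$ as $a_i$, and let $z_0$ be the value of $N$.
We define one or two of the $a_i$ below, and let each of the others be $C_{\sigma_i}\,\bot$.
In each case the $a_i$ are values of terms built from the four listed elements, so that (1) follows from Lemma~\ref{lem:fundamental}.
For (2) we translate scripts $t$ into terms $t^*$ with $z^* := N$, and take $M := \lambda \vec x.t^*$.
Since $\tau$ is rich, after renumbering the arguments one of the following three cases applies.

\emph{Case 1: $\sigma_1$ contains $((\ga \to \ga) \to \ga) \to \ga$.}
This covers order at least $5$.
Let $F\,H := \fsplit\,(y \mapsto H\,(\fstep\,y))$ and $a_1 := \In\,\bot\,F$.
By Lemma~\ref{lem:retract} the term $G := \Out\,N\,x_1$ has the value $F$.
Choose a variable $p' : \ga \to \ga$ for each link variable $p$, and let
\[
(f\,p\,t)^* := p'\,t^*, \qquad (g\,(\lambda p.t))^* := G\,(\lambda p'.t^*).
\]
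By induction on $t$, the value of $t^*$ is $\sem{t}\eta$ whenever each $p'$ is interpreted as $\fstep\,\eta(p)$.

\emph{Case 2: $\sigma_1$ contains $(\ga \to \ga) \to \ga$, and $\sigma_2$ contains $\ga \to \ga \to \ga$.}
This covers order $4$ if an argument of order $3$ and an argument of arity at least $2$ can be found at different places.
Let $a_1 := \In\,\bot\,\fsplit$ and $a_2 := \In\,\bot\,\fstep$, with the respective terms $\In$.
The translation replaces $g$ by $\Out\,N\,x_1$ and $f$ by $\Out\,N\,x_2$.
It preserves values by Lemma~\ref{lem:retract}.

\emph{Case 3: $\sigma_1$ contains $(\ga \to \ga) \to \ga \to \ga$.}
This covers order $4$ if one argument has both order $3$ and arity at least $2$.
Let $a_1 := \In\,\bot\,\fboth$, so that $G := \Out\,N\,x_1$ has the value $\fboth$.
For a fresh variable $v : \ga$ let
\[
(f\,p\,t)^* := G\,(\lambda v.t^*)\,p, \qquad (g\,(\lambda p.t))^* := G\,(\lambda p.t^*)\,N.
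\]
The head variable of $N$ is some $x_i$.
So $z_0$ is $\bot$ or a value of $\fboth$, and is not a mark.
By induction on $t$ we get $\sem{t^*}\eta = \sem{t}\eta$ for all $\eta$ assigning marks to link variables.
Here we use that $\fsplit$ inspects its argument at marks only.
\end{proof}

For a fixed rich type $\tau$, call $e \in \sem{\tau}_Q$ a \emph{candidate for $T$} if $\{\hat q_0, \$\} \subseteq \sym(e\,\vec a)$, where $\vec a$ is given by Lemma~\ref{lem:transfer}.
The ground set and the finite list of candidates are computable from $T$.

\begin{lem}\label{lem:key}
Consider the computation of $T$ on the blank tape.
\begin{enumerate}
\item $T$ accepts iff some candidate for $T$ is definable.
\item If $T$ rejects, then no candidate for $T$ is invariant.
\end{enumerate}
\end{lem}

\begin{proof}
If $T$ accepts, then by Lemma~\ref{lem:accept} some script $t$ represents $\hat q_0$ for the base value $z_0$.
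It has no free link variables, and $\{\hat q_0, \$\} \subseteq \sym(\sem{t})$.
Lemma~\ref{lem:transfer}(2) gives a definable candidate.

Suppose that $T$ does not accept, and let $R := R_{\hat q_0}$.
By Lemma~\ref{lem:preserve} and Lemma~\ref{lem:transfer}(1), each $a_i$ preserves $R$.
If a candidate $e$ preserved $R$, then the constant tuple with the entry $e\,\vec a$ would be in $R$.
However, this tuple covers $\hat q_0\,\$\,\$ \ldots \in B$.
So no candidate preserves $R$, and by Lemma~\ref{lem:fundamental} no candidate is definable.
If $T$ rejects, then $R$ has finite arity, so that no candidate is invariant.
\end{proof}

We arrive at the main result of this section.

\begin{thm}\label{thm:fixed-type}
If $\tau$ is rich, then there is no decidable set $D$ with $\Def_\tau \subseteq D \subseteq \Inv_\tau$.
\end{thm}

\begin{proof}
Otherwise the set of machines having a candidate in $D$ would be decidable.
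By Lemma~\ref{lem:key} it contains all machines which accept the blank tape and none which rejects it.
This contradicts Theorem~\ref{thm:insep}.
\end{proof}

\begin{cor}
If $\tau$ is rich, then there is no computable function $b$ such that every $e \in \sem{\tau}_Q$ preserving all relations of arity at most $b(|Q|)$ is invariant.
\end{cor}

\section{Definability at Poor Types}\label{sec:poor}

This section shows that the restriction to rich types in Theorem~\ref{thm:fixed-type} is necessary.
We begin with a well-known observation on types over one atom.

\begin{lem}\label{lem:empty}
If $\tau$ is uninhabited, then no element of type $\tau$ is invariant.
\end{lem}

\begin{proof}
Read $\ga$ as false and $\to$ as classical implication, and let $R$ be the empty unary relation.
By induction on $\sigma$, the set $R^\sigma$ is all of $\sem{\sigma}_Q$ if $\sigma$ is true, and is empty otherwise.
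So it suffices to show that true types are inhabited.
We show by induction that $\sigma = \sigma_1 \to \cdots \to \sigma_n \to \ga$ is inhabited if it is true, and that $\sigma \to \ga$ is inhabited if it is false.
If $\sigma$ is true, then some $\sigma_i$ is false, and an inhabitant of $\sigma_i \to \ga$ yields one of $\sigma$.
If $\sigma$ is false, then all $\sigma_i$ are true, and their inhabitants yield one of $\sigma \to \ga$.
\end{proof}

Up to order $3$ we use the familiar relation whose coordinates are all argument tuples (cf.~\cite{Sieber92}).
At order $4$ we add valuations of variables to the coordinates, in the spirit of~\cite{JungTiuryn93}.
The difficulty is that a related tuple of functions may be given by different terms at different inputs.
At poor types this can be resolved with finitely many variables, because each term has only one leaf.

\begin{thm}\label{thm:poor}
If $\tau$ is poor, then $\Def_\tau = \Inv_\tau$, and this set is decidable.
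\end{thm}

\begin{proof}
By Lemma~\ref{lem:empty} we may assume that $\tau = \sigma_1 \to \cdots \to \sigma_n \to \ga$ is inhabited.
Fix variables $x_i : \sigma_i$ and a term $N : \ga$ with free variables among them.
Let $Q$ be any ground set and $A := \prod_i \sem{\sigma_i}_Q$.
We give a finite set $K$, computable from $Q$, and a relation $R \subseteq Q^K$ such that every $e \in \sem{\tau}_Q$ preserving $R$ is definable.
This proves both claims, since $e$ is then definable iff it preserves all of the finitely many subsets of $Q^K$.

Suppose first that $\tau$ has order at most $3$, so that each $\sigma_i$ has the form $\ga^k \to \ga$.
Let $K := A$, and let $R$ consist of the tuples $(\sem{t}\vec a)_{\vec a \in A}$ for terms $t : \ga$ over $\vec x$.
Terms are closed under application of $x_i$, so $(a_i)_{\vec a \in A} \in R^{\sigma_i}$.
If $e$ preserves $R$, then $(e\,\vec a)_{\vec a \in A} \in R$, which means that $e$ is the value of some $\lambda \vec x.t$.

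Now let $\tau$ have order $4$.
Each $\sigma_i$ is $\ga$ or has the form $(\ga^k \to \ga) \to \ga$ with $k \geq 0$.
Let $k^*$ be the largest such $k$.
Take disjoint sets $V_0$ and $V_1$ of new variables of type $\ga$ with $|V_0| = |Q|$ and $|V_1| = |Q|^{k^*} + k^*$, and let $V := V_0 \cup V_1$.
Consider the well-typed terms of type $\ga$ given by
\[
t ::= v \mid x_i \mid x_i\,(\lambda v_1 \ldots v_k.t) \qquad (v, v_1, \ldots, v_k \in V).
\]
Each of them has at most one free variable from $V$.
Let $E$ be the set of all maps $\theta : V \to Q$ which are bijective on $V_0$.
Let $K := A \times E$, and let $R$ consist of the tuples $(\sem{t}(\vec a, \theta))_{(\vec a, \theta) \in K}$ for these terms $t$.

We claim that $(a_i)_{(\vec a, \theta) \in K} \in R^{\sigma_i}$ for each $i$.
This is clear for $\sigma_i = \ga$.
Otherwise, let $(h_{\vec a, \theta}) \in R^{\ga^k \to \ga}$.
Each variable in $V$ gives a tuple in $R$.
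So for each $\vec v \in V^k$ there is a term $t_{\vec v}$ such that
\[
h_{\vec a, \theta}\,\theta(\vec v) = \sem{t_{\vec v}}(\vec a, \theta) \qquad \text{for all } (\vec a, \theta) \in K.
\]
At most $|Q|^k$ variables from $V$ occur free in the terms $t_{\vec v}$ with $\vec v \in V_0^k$.
Choose distinct $u_1, \ldots, u_k \in V_1$ which are not among them.
Given $(\vec a, \theta) \in K$ and $\vec d \in Q^k$, choose $\vec v \in V_0^k$ with $\theta(\vec v) = \vec d$, and let $\theta' := \theta[\vec u := \vec d]$.
Then $\theta' \in E$ and $\theta'(\vec v) = \theta'(\vec u) = \vec d$, so that
\[
h_{\vec a, \theta}\,\vec d = \sem{t_{\vec v}}(\vec a, \theta) = \sem{t_{\vec v}}(\vec a, \theta') = h_{\vec a, \theta'}\,\vec d = \sem{t_{\vec u}}(\vec a, \theta').
\]
Hence $h_{\vec a, \theta} = \sem{\lambda \vec u.t_{\vec u}}(\vec a, \theta)$ in every coordinate.
The tuple $(a_i\,h_{\vec a, \theta})$ is therefore given by the term $x_i\,(\lambda \vec u.t_{\vec u})$, and the claim follows.

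If $e$ preserves $R$, then by the claim there is a term $t$ with $e\,\vec a = \sem{t}(\vec a, \theta)$ for all $(\vec a, \theta) \in K$.
Let $v \in V$ be such that no other variable from $V$ is free in $t$.
For each $\vec a$ there is a $\theta \in E$ with $\theta(v) = \sem{N}\vec a$.
Thus $e$ is the value of the closed term $\lambda \vec x.t[v := N]$.
\end{proof}

\section{On Parametric Families and Profinite $\lambda$-Terms}\label{sec: param-anchor}\label{sec:param}

So far each relation was confined to a single ground set.
We now allow relations between different ground sets, and show that the line between poor and rich types remains the same.

\begin{defi}[Parametric Families]
A \emph{parametric family} of type $\tau$ consists of an element $e_Q \in \sem{\tau}_Q$ for each ground set $Q$, such that $(e_Q, e_{Q'}) \in R^\tau$ for all ground sets $Q, Q'$ and all $R \subseteq Q \times Q'$.
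We write $\Par_\tau$ for the set of all pairs $(Q, e_Q)$ arising from such families.
\end{defi}

By~\cite[Theorem~B]{GoolMM23}, the \emph{profinite $\lambda$-terms} of type $\tau$ are exactly the parametric families all of whose members are definable.\footnote{Admitting the empty ground set makes no difference. An inhabited type has exactly one element over it, and relations with the empty set lift to full relations at all types.}
Each closed term gives a parametric family by Lemma~\ref{lem:fundamental}, so $\Def_\tau \subseteq \Par_\tau$.
The following Lemma~\ref{lem:arity} shows that binary relations between all ground sets subsume relations of every finite arity.

\begin{lem}\label{lem:arity}
$\Par_\tau \subseteq \Inv_\tau$.
\end{lem}

\begin{proof}
Let $R \subseteq Q^K$ for a finite $K$.
We may assume $|K| \geq 2$, because $(R \times Q)^\sigma = R^\sigma \times \sem{\sigma}_Q$ for unary $R$.
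A \emph{partial tuple} of type $\sigma$ is a partial map from $K$ to $\sem{\sigma}_Q$.
It is \emph{admissible} if it is not total or belongs to $R^\sigma$.
Let $X$ be the ground set consisting of the admissible partial tuples of type $\ga$.
For $k \in K$ let $P_k \subseteq X \times Q$ relate $x$ to $x(k)$ whenever the latter is defined.
We prove the following by induction on $\sigma$.
\begin{enumerate}
\item Each $P_k^\sigma$ is the graph of a partial function. So each $x \in \sem{\sigma}_X$ has a \emph{trace}, which is the partial tuple sending $k$ to the image of $x$ under $P_k^\sigma$.
\item Every trace is admissible.
\item Every admissible partial tuple is a restriction of a trace.
\end{enumerate}
At the type $\ga$ each element is its own trace, and all three claims hold.
Consider $\sigma \to \sigma'$.

For (1), let $x$ be related by $P_k^{\sigma \to \sigma'}$ to both $f$ and $f'$, and let $a \in \sem{\sigma}_Q$.
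The partial tuple $k \mapsto a$ is admissible since $|K| \geq 2$.
So some $y$ is related to $a$ by $P_k^\sigma$.
Then $x\,y$ is related to both $f\,a$ and $f'\,a$, which are therefore equal.

For (2), let $x$ have the total trace $(f_k)_k$, and let $(a_k)_k \in R^\sigma$.
Choose $y$ with the trace $(a_k)_k$.
Then $x\,y$ has the total trace $(f_k\,a_k)_k$, which is in $R^{\sigma'}$ by the induction hypothesis.

For (3), let $(f_k)_{k \in K'}$ be admissible.
For $y \in \sem{\sigma}_X$ with the trace $(a_k)_{k \in K''}$ consider the partial tuple $(f_k\,a_k)_{k \in K' \cap K''}$.
It is admissible, for if it is total, then $(f_k)_k \in R^{\sigma \to \sigma'}$ and $(a_k)_k \in R^\sigma$.
Let $x\,y$ be an element whose trace extends it.
The function $x$ so defined is related to $f_k$ for each $k \in K'$.

Finally, for a parametric family we have $(e_X, e_Q) \in P_k^\tau$ for all $k \in K$.
So the trace of $e_X$ is the constant tuple $(e_Q)_{k \in K}$, which is in $R^\tau$ by (2).
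\end{proof}

\begin{lem}\label{lem:coenum}
The set $\Par_\tau$ is co-enumerable.
\end{lem}

\begin{proof}
Elements and relations can be transported along bijections of ground sets, so it suffices to consider the ground sets $[n] := \{1, \ldots, n\}$.
Call a sequence $e_{[1]}, \ldots, e_{[m]}$ \emph{consistent} if it satisfies the parametricity condition for all relations between these sets.
This is decidable.
The consistent sequences form a finitely branching tree, whose infinite branches are the parametric families.
By K\H{o}nig's lemma, $([n], e) \notin \Par_\tau$ iff for some $m \geq n$ no consistent sequence of length $m$ has $e_{[n]} = e$.
\end{proof}

We collect the results in the following Theorem~\ref{thm:main}.

\begin{thm}\label{thm:main}
For every simple type $\tau$ the following statements are equivalent:
\begin{enumerate}
\item The type $\tau$ is poor.
\item Over every ground set, every invariant element of type $\tau$ is definable.
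\item Every parametric family of type $\tau$ is a profinite $\lambda$-term.
\item The set $\Par_\tau$ is decidable.
\item The set $\Inv_\tau$ is decidable.
\item There is a decidable set $D$ with $\Def_\tau \subseteq D \subseteq \Inv_\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) implies (2) and (5) by Theorem~\ref{thm:poor}, and (2) implies (3) by Lemma~\ref{lem:arity}.
If (3) holds, then $\Par_\tau = \Def_\tau$ is enumerable, and Lemma~\ref{lem:coenum} gives (4).
Each of (4) and (5) implies (6), since $\Def_\tau \subseteq \Par_\tau \subseteq \Inv_\tau$.
Finally, (6) implies (1) by Theorem~\ref{thm:fixed-type}.
\end{proof}

Lemma~\ref{lem:key} says nothing about invariant candidates for machines which run forever.
Self-reference allows us to obtain an exact complexity nevertheless.

\begin{thm}\label{thm:complete}
Let $\tau = \sigma_1 \to \cdots \to \sigma_n \to \ga$ be rich, and let $D$ be $\Inv_\tau$ or $\Par_\tau$.
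The following problem is $\Pi^0_1$-complete under many-one reductions: given a ground set $Q$, elements $a_i \in \sem{\sigma_i}_Q$, and $Z \subseteq Q$, is there an $e$ with $(Q, e) \in D$ and $e\,\vec a \in Z$?
\end{thm}

\begin{proof}
The problem is in $\Pi^0_1$, because $D$ is co-enumerable and there are finitely many $e$.
Whether a machine has a candidate in $D$ is an instance of it.

Let $H$ be any Turing machine.
By the recursion theorem we can compute from $H$ a machine $T$ which behaves as follows on the blank tape.
It computes the list of its own candidates, and then alternates between two tasks.
It enumerates the complement of $D$, and accepts once all candidates have appeared.
It also simulates $H$ on the blank tape, and rejects once $H$ halts.

The machine $T$ does not accept.
Otherwise it would have a definable candidate by Lemma~\ref{lem:key}(1), and this candidate would never appear in the complement of $D$.
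So if $H$ halts, then $T$ rejects, and no candidate is in $D$ by Lemma~\ref{lem:key}(2).
If $H$ does not halt, then $T$ runs forever, and some candidate is in $D$.
\end{proof}

\begin{cor}\label{cor:witness}
From a rich type $\tau$ one can compute a ground set $Q$ and a finite list of non-definable elements of $\sem{\tau}_Q$, at least one of which is a member of a parametric family.
\end{cor}

\begin{proof}
All constructions above are uniform in $\tau$.
In the proof of Theorem~\ref{thm:complete} take $D := \Par_\tau$ and a machine $H$ which does not halt.
Some candidate for $T$ is in $\Par_\tau$.
Since $T$ does not accept, no candidate is definable by Lemma~\ref{lem:key}(1).
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that invariance under logical relations over finite sets is undecidable, and that no decidable set lies between definability and invariance.
The types at which this happens are exactly the rich ones.
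At poor types, logical relations characterize definability, and parametricity characterizes profinite $\lambda$-terms.
In particular, order $4$ in Theorem~\ref{thm:fixed-set} is optimal.

The construction reads the environments of the rewriting encoding~\cite{Dudenhefner26} in two ways.
For an accepting computation they are the evaluations of a single term.
For a rejecting computation they are the coordinates of a single relation, whose arity is essentially the space used by the machine.

Three questions remain.
First, the ground set in Theorem~\ref{thm:fixed-set} is large, whereas Joly~\cite{Joly05} shows that definability is undecidable already over two elements.
We do not know whether the same holds for invariance.
Second, we do not know whether the inclusion $\Par_\tau \subseteq \Inv_\tau$ is strict at rich types.
Third, Corollary~\ref{cor:witness} relies on self-reference and on compactness, and does not single out an element.
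A direct description of a parametric family which is not a profinite $\lambda$-term would be of interest.

\end{document}
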